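\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cF}{{\cal F}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf T-duality and the General Action for a Non-BPS D-brane}

\vspace{1cm}
{\bf Abstract}
\end{center}

\begin{quotation}
\small
We classify the couplings on a non-BPS D-brane in flat space that are
allowed by supersymmetry and T-duality. Four one-forms and three operations
generate allowed couplings at every derivative order, exact in the
Born-Infeld field strength and in the fermions. We prove that they give all
allowed couplings with up to nine derivatives, a bound which is sharp, and
all vertices with up to eight legs and any number of derivatives.
First-derivative Lagrangians are classified to all orders. It follows that no
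covariant action obeying the uncorrected T-duality rules reproduces the exact
tachyon-tachyon-photon amplitude in a constant field.
\end{quotation}

\section{Introduction}

The non-BPS D$p$-branes of Type II string theory, with $p$ odd in IIA and $p$
even in IIB, carry embedding coordinates $X^a$, a vector $V$, two
Majorana-Weyl fermions $\theta_1,\theta_2$ and a tachyon $T$. Sen \cite{Sen}
wrote their supersymmetric Lagrangian as a Wess-Zumino term plus
\begin{equation}\label{L}
 \cL_p=-\sqrt{-\det G}\;f_p\,,\qquad G_{ij}=g_{ij}+\cF_{ij}\,.
\end{equation}
Neglecting derivatives of $G$, he argued from the worldsheet that $f_p$ is
made from $T$, its derivatives, and the symmetric and antisymmetric parts of
the inverse matrix $G^{ij}$. Bergshoeff, de Roo, de Wit, Eyras and Panda
\cite{BRWEP} showed that the choice
\begin{equation}\label{TDBI}
 f_p=g(T)\sqrt{1+Z}\,,\qquad Z=G^{ij}\partial_iT\partial_jT\,,
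\end{equation}
also proposed by Garousi \cite{Gar}, respects T-duality and supersymmetry.
They checked the Wess-Zumino term to second order in the fermions. Kamimura
and Sim\'on \cite{KS} established T-duality of the Born-Infeld and
Wess-Zumino terms of super D-branes to all orders in the fermions.

These results concern particular actions. A converse is known without the
tachyon and without derivatives of the field strength, where nonlinearly
realized symmetries single out the Born-Infeld action
\cite{Gli,ASW,Cheung}. With such derivatives, T-duality has been imposed on an
ansatz, one order at a time. For the bosonic string there is a two-derivative
correction which is exact in the field strength and T-dual but not covariant
\cite{Gar15}. There is also a covariant one, with up to six additional field
strengths, for which the duality rules are corrected \cite{KG}. The bosonic
four-derivative action of the D3-brane, including closed string fields, has
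recently been found through four fields \cite{CS}. Here we look for the
general solution of the conditions used in \cite{BRWEP}.

The rest of this introduction fixes the problem and states the answer. In
Section 2 we construct the couplings, and in Section 3 we prove completeness.
Section 4 lists the lowest couplings and locates the Wess-Zumino term among
them. In Section 5 we compare with a disk amplitude.

We work in flat space with mostly plus signature. Worldvolume indices are
$i,j$, Lorentz indices are $a,b$, and
$\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$. With
$\lambda^a_r=\bar\theta_r\Gamma^ad\theta_r$ $(r=1,2)$, the supersymmetric
forms are \cite{APS}
\begin{equation}\label{forms}
 \Pi^a=dX^a-\lambda_1^a-\lambda_2^a\,,\qquad
 \cF=dV-(\lambda_1-\lambda_2)_a\wedge dX^a+\lambda_{1a}\wedge\lambda_2^a\,,
\end{equation}
and $g=\Pi^a\otimes\Pi_a$. The tachyon is an inert scalar. T-duality relates a
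$(p+1)$-brane, with hatted fields and coordinates $(\sigma^i,\rho)$, to a
$p$-brane whose fields depend on $\sigma$ only:
\begin{equation}\label{rule}
 \hat X^9=\rho\,,\quad \hat X^m=X^m\ (m\neq9)\,,\quad
 \hat V=V+X^9d\rho\,,\quad \hat\theta_1=\theta_1\,,\quad
 \hat\theta_2=\Gamma^9\theta_2\,,\quad \hat T=T\,.
\end{equation}

We call a family of local functions $f_0,\ldots,f_9$ {\em admissible} if
\begin{itemize}
\item each $f_p$ is a scalar under orientation preserving
reparametrizations, and is invariant under gauge transformations and the
connected super-Poincar\'e group;
\item $f_{p+1}=f_p$ on the configurations (\ref{rule}).
\end{itemize}
Such a family is determined by $f_9$. On the 9-brane we write
$d=\Pi^a\nabla_a$ and $\cF=\frac12\cF_{ab}\Pi^a\wedge\Pi^b$. An invariant
local scalar is a function of $T$, $\cF_{ab}$ and
\begin{equation}\label{legs}
 \nabla^kT\,,\qquad\nabla^k\theta_r\,,\qquad\nabla^k\cF_{ab}\qquad(k\geq1)\,,
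\end{equation}
as one sees by using supersymmetry to set $\theta=0$ at the point considered.
We call a factor of type (\ref{legs}) a {\em leg} with $k$ {\em derivatives}.
Undifferentiated $T$ and $\cF$ are not counted. Commutators and the Bianchi
identity differ from their linearized forms by terms with more legs, and we
use them to keep only those components of (\ref{legs}) which are independent
in the linearized theory.

We assume that $f_9$ is polynomial in the legs, with coefficients smooth in
$T$ and analytic in $\cF$ near zero. Infinite sums such as (\ref{TDBI}) are
covered too. All conditions are homogeneous in the scaling weight (the number
of derivatives minus half the number of fermions), and we impose them weight
by weight.

The answer is expressed through
\begin{equation}\label{eTO}
 e_a^{\,j}=\Pi_{ia}G^{ij}\,,\qquad
 \Theta^{ij}=\tfrac12(G^{ji}-G^{ij})\,,\qquad
 O_{ab}=2\,\Pi_{ia}G^{ij}\Pi_{jb}-\eta_{ab}\,.
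\end{equation}
The matrix $O$ is orthogonal, and we denote its lift to spinors by $U$. These
are supersymmetric versions of the open string gluing matrices \cite{CLNY}.
Start from smooth functions of $T$, constant Lorentz tensors, and the
one-forms
\begin{equation}\label{gens}
 dT\,,\qquad\psi=d\theta_1\,,\qquad\chi=U\,d\theta_2\,,\qquad
 \Omega=dO\,O^{-1}\,.
\end{equation}
Let $\cC$ be the set of Lorentz tensor valued worldvolume scalars obtained
from these by sums, products, and repeated use of the operations
\begin{equation}\label{ops}
 B\mapsto dB\,,\qquad\alpha\mapsto\alpha_a=e_a^{\,i}\alpha_i\,,\qquad
 (\alpha,\beta)\mapsto\Theta(\alpha,\beta)=\Theta^{ij}\alpha_i\beta_j
\end{equation}
on scalars $B$ and one-forms $\alpha,\beta$. We write $D_aB=(dB)_a$. No
connection is involved, and every such expression makes sense for all $p$.

\medskip\noindent{\bf Theorem.}
{\em
\begin{itemize}
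\item[(A)] Every Lorentz scalar in $\cC$ defines an admissible family.
\item[(B)] Every admissible $f_9$ is a Lorentz scalar in $\cC$ plus terms which
have both at least nine legs and at least ten derivatives. With ten
derivatives there are admissible families outside $\cC$.
\item[(C)] Suppose the only legs of an admissible $f_9$ are $\nabla T$ and
$\nabla\theta_r$. Then, to all orders, $f_9$ is the sum of two pieces. The
first is a Lorentz scalar made from $T$, $\alpha_a$ and
$\Theta(\alpha,\beta)$, with $\alpha,\beta\in\{dT,\psi,\chi\}$. The second is
an arbitrary invariant in which every term contains the exterior product of
ten of the one-forms $dT,d\theta_r$. It has at least ten fermions and does not
contribute for $p\leq8$.
\item[(D)] If the invariances and T-duality hold only up to total derivatives,
then $\cL_p-\cL_p|_{T=0}$ still comes from an admissible family, up to a total
derivative.
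\end{itemize}}

\section{T-duality and covariant couplings}

Since $2g=G+G^T$, we have
\begin{equation}
 G^{-1}g\,G^{-T}=G^{-T}g\,G^{-1}=\tfrac12(G^{-1}+G^{-T})\,.
\end{equation}
This gives $\eta^{ab}e_a^{\,i}e_b^{\,j}=G^{(ij)}$. For $M=\frac12(O+1)$ it
gives $2MM^T=M+M^T$, which is $OO^T=1$. At $\cF=0$ the matrix $O$ reflects the
$9-p$ normal directions. There we take $U$ to be the product of the
$\Gamma$-matrices along an oriented orthonormal normal frame. We extend it
continuously in $\cF$, within the Pin group, so that
\begin{equation}
 U\,\Gamma_b\,U^{-1}=(-1)^{9-p}\,\Gamma^aO_{ab}\,.
\end{equation}
For $p=9$ the definitions become
\begin{equation}\label{nine}
\begin{aligned}
 D_a&=[(1+\cF)^{-1}]_a{}^b\,\nabla_b\,,&\qquad
 \Theta(\alpha,\beta)&=\cF^{ab}\alpha_a\beta_b\,,\\
 O&=(1-\cF)(1+\cF)^{-1}\,,&
 \delta O\,O^{-1}&=-2(1+\cF)^{-1}\delta\cF\,(1-\cF)^{-1}\,.
\end{aligned}
\end{equation}
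Everything in $\cC$ is built covariantly from the invariants $\Pi$, $\cF$,
$d\theta_r$ and $T$. To prove (A) we therefore only have to check T-duality.

Under (\ref{rule}) the form $\lambda_2^9$ changes sign and all other
$\lambda^a_r$ are unchanged. With $S=X^9$,
\begin{equation}
 \Pi^9=dS-\lambda_1^9-\lambda_2^9\,,\qquad
 \hat\Pi^9=d\rho-\lambda_1^9+\lambda_2^9\,.
\end{equation}
Let $\cF'$ consist of $dV$ and the terms of (\ref{forms}) with $a\neq9$. Then
\begin{equation}
 \cF=\cF'-(\lambda_1^9-\lambda_2^9)\wedge dS+\lambda_1^9\wedge\lambda_2^9\,,
 \qquad
 \hat\cF=\cF'+\Pi^9\wedge d\rho-\lambda_1^9\wedge\lambda_2^9\,,
\end{equation}
so that $\hat\cF=\cF+\Pi^9\wedge\hat\Pi^9$. Adding the metric, we obtain the
reduction of \cite{BRWEP,KS} in the form
\begin{equation}\label{rank1}
 \hat G=G+\alpha_+\otimes\alpha_-\,,\qquad\alpha_\pm=\hat\Pi^9\pm\Pi^9\,.
\end{equation}
Both $\alpha_\pm$ equal $d\rho$ plus a form on the $p$-brane. In the bases
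$(d\sigma^i,\alpha_+)$ for the first index and $(d\sigma^i,\alpha_-)$ for the
second, $\hat G$ is ${\rm diag}(G,1)$. Hence $\det\hat G=\det G$.

Let $\pi$ be the projection that forgets $\rho$, and let $\beta$ be a one-form
on the $p$-brane. By (\ref{rank1}), a vector $w$ satisfies
\begin{equation}\label{solve}
 \hat G(w,\cdot)=\beta+c\,\alpha_-\quad\Longleftrightarrow\quad
 G(\pi_*w,\cdot)=\beta\,,\quad\alpha_+(w)=c\,.
\end{equation}
The case $c=0$ shows that $\hat G^{ij}=G^{ij}$ for indices along $\sigma$. Next,
with $R$ the reflection of the ninth direction,
\begin{equation}\label{twoways}
 \hat\Pi_a=\Pi_a+\delta_a^9\,\alpha_-=(\Pi R)_a+\delta_a^9\,\alpha_+\,.
\end{equation}
The vector $e_a$ is defined by $G(e_a,\cdot)=\Pi_a$. So (\ref{solve}) and the
first form of (\ref{twoways}) give $\pi_*\hat e_a=e_a$ and
$\alpha_+(\hat e_a)=\delta_a^9$. Inserting the second form in
$\hat O_{ab}=2\hat\Pi_b(\hat e_a)-\eta_{ab}$ gives $\hat O=OR$. Altogether,
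\begin{equation}\label{Tcov}
 \pi_*\hat e_a=e_a\,,\qquad\pi_*\hat\Theta=\Theta\,,\qquad
 \hat O=OR\,,\qquad\hat U=U\Gamma^9\,.
\end{equation}
The sign in the last equation is constant, and we fix it by the choice of
orientation of the $p$-brane. This is the worldvolume form of the familiar
fact that T-duality acts on only one of the two Lorentz frames
\cite{Hassan}.

The constant matrices $R$ and $\Gamma^9$ cancel in $\Omega$ and $\chi$. Thus the
hatted one-forms (\ref{gens}) are the pull-backs of the unhatted ones. By
(\ref{Tcov}) the operations (\ref{ops}) commute with this pull-back. By
induction every element of $\cC$ takes the same value on the two branes, which
proves (A).

\section{T-duality and completeness}

Let $f=f_9$ be admissible. Lorentz invariance of the 8-brane gives a hidden
symmetry of $f$, an idea used for the Born-Infeld action in \cite{Cheung}. We
first find variables in which this symmetry is simple, and then solve its Ward
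identities.

\subsection{The hidden symmetry}

Take the static gauge $X=x$, and a constant background $T=T_0$, $\theta_r=0$,
$dV=F$, with gluing matrices $O_0,U_0$. We use the coordinates
\begin{equation}
 y=(1-F)x\,,
\end{equation}
so that $\partial_a\equiv\partial/\partial y^a$ is the background value of
$D_a$. The fluctuations $\varphi=(t,\vartheta_1,\vartheta_2,A_a)$ are defined
by
\begin{equation}
 T=T_0+t\,,\qquad\vartheta_1=\theta_1\,,\qquad\vartheta_2=U_0\theta_2\,,\qquad
 dV=F+d(A_a\,dy^a)\,.
\end{equation}
We also need the gauge invariant fields
$\Sigma=(t,\vartheta_1,\vartheta_2,\Phi)$, where by (\ref{nine})
\begin{equation}
 \Phi_{ab}\equiv\tfrac12(1-OO_0^{-1})_{ab}
 =\partial_aA_b-\partial_bA_a+{\cal O}(\varphi^2)\,.
\end{equation}

Suppose that $\varphi$ is invariant under translations of $x$ along a unit
spacelike vector $k$. Choose an infinitesimal $b\perp k$ and set
$\epsilon=b\wedge k$. Now dualize along $k$, rotate the 8-brane by
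$1+\epsilon$, dualize back, and rotate the 9-brane by $1-\epsilon$.

At a fixed worldvolume point this leaves $f$, $T$ and $\theta_1$ unchanged. By
(\ref{rule}) and (\ref{Tcov}) it sends $\theta_2\to h\theta_2$,
$O\to Oh^{-1}$ and $U\to Uh^{-1}$, where $h$ is the constant Lorentz
transformation $1-2\epsilon$. The same holds for $O_0$ and $U_0$, so all of
$\Sigma$ is unchanged. The remaining fields vary as
\begin{equation}
 \delta X=b\,(V(k)-k\cdot x)+k\,(b\cdot x)\,,\qquad
 \delta V=-(b\cdot x)\,k\cdot dx\,.
\end{equation}
Define
\begin{equation}
 v=(1-F)k\,,\qquad u=(1-F)b\,,\qquad s=v^aA_a\,.
\end{equation}
In a $k$-invariant gauge $V(k)=(Fk)\cdot x+s$. Hence $\delta X=Lx+bs$ with
$L=kb^T-bv^T$. After we restore the static gauge, the background has changed by
\begin{equation}
 \delta F=-\epsilon-FL-L^TF
 =k\wedge b-(k-v)\wedge b+(b-u)\wedge v=v\wedge u\,.
\end{equation}
The $y$-coordinate of a worldvolume point has changed by
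\begin{equation}\label{dy}
 \delta y=(1-F)\,\delta X-\delta F\,x=v\,\big((Fb)\cdot x\big)+u\,s\,.
\end{equation}

The first term in (\ref{dy}) does not act on scalars, since
$v\cdot\partial\varphi=0$. On the one-form $A$, minus its Lie derivative gives
$-s\,(Fb)\cdot dx$. Up to a gauge transformation, the only other contribution
to $\delta A$ linear in $\varphi$ comes from displacing the background by
$bs$. It is $-s\,F(b,\cdot)=+s\,(Fb)\cdot dx$, and the two cancel. Therefore,
at fixed $y$,
\begin{equation}\label{hidden}
 \delta F=v\wedge u\,,\qquad\delta\varphi={\cal O}(\varphi^2)\,,\qquad
 \delta\Sigma=-s\,u\cdot\partial\Sigma\,,\qquad
 \delta f=-s\,u\cdot\partial f\,.
\end{equation}
These variations are bilinear in $u$ and $v$ and are trivial for $u\propto v$.
They thus hold for all $u$ and all $v$ in an open cone, provided
$v\cdot\partial\varphi=0$. We write
$\delta_0=(v\wedge u)\cdot\partial/\partial F$ for the variation of the
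explicit dependence on $F$.

\subsection{Two algebraic lemmas}

For momenta $p_1,\ldots,p_n$ put $\omega_{IJ}=F^{ab}p_{Ia}p_{Jb}$.

\medskip\noindent{\bf Lemma 1.}
{\em Let $P(F;p_1,\ldots,p_n)$ be polynomial in the $p_I$ and analytic in $F$
near zero. Suppose that for each $F$ we have $\delta_0P=0$ for all $u$ and all
$v$ in a nonempty open set, whenever $v\cdot p_I=0$ for every $I$.
\begin{itemize}
\item[(a)] If $n\leq9$, then $P=\tilde P(p,\omega)$ for a unique polynomial
$\tilde P$.
\item[(b)] If $n$ is arbitrary and $P$ is linear in each $p_I$, then
$P=\tilde P(p,\omega)+N$, where $\tilde P$ is a polynomial and $N$ lies in the
ideal generated by the determinants of ten momenta.
\end{itemize}}

\noindent{\em Proof.} The pairs $(v,p)$ with $v\neq0$ and $v\cdot p_I=0$ form a
connected analytic manifold, so the hypothesis extends to all $v\neq0$. It
then holds separately for the part $P_m$ of degree $m$ in $F$.

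(a) Take the $p_I$ linearly independent and complete them to a basis. The map
$F\mapsto\omega$ is then seen to be onto, which gives uniqueness. Its kernel is
spanned by the $v\wedge u$ with $v\cdot p_I=0$. So $P_m$ is a polynomial of
degree $m$ in $\omega$, with coefficients depending on $p$.

Where an $n\times n$ minor of the matrix $(p_{Ia})$ is nonzero, we can compute
these coefficients from an $F$ supported on the corresponding $n$ coordinates.
They are therefore rational functions whose denominators are powers of that
minor. For $n\leq9$ there are at least two minors, and they are coprime. So the
coefficients are polynomials. Finally $2m\leq\deg_pP$, so only finitely many
$m$ occur.

(b) We use the classical polarization argument. The solutions form a
representation of $S_n$, acting on the labels $I$. Let $a_Y$ and $b_Y$ be the
row symmetrizer and column antisymmetrizer of a Young tableau $Y$. The
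elements $a_Yb_Y$ generate the group algebra as a two-sided ideal. Hence $P$
is a linear combination of permutations of solutions $a_Yb_YP'$, with $P'$ a
permutation of $P$.

If $Y$ has ten or more rows, $b_YP'$ is antisymmetric in ten momenta and is
divisible by their determinant. These terms make up $N$. If $Y$ has at most
nine rows, set the momenta within each row equal. This gives a solution with
at most nine momenta, to which (a) applies. Since $a_Yb_YP'$ is multilinear and
symmetric within rows, it is recovered by polarization, and polarization
preserves polynomials in $p$ and $\omega$. \hfill$\Box$

\medskip
Let $\{B,C\}=F^{ab}\partial_aB\,\partial_bC$. A {\em Poisson monomial} in
$B_1,\ldots,B_n$ is a product of nested brackets and bare factors which
contains each $B_I$ once. Its value on $B_I=e^{p_I\cdot y}$ at $y=0$ is a
polynomial $\tau(\omega)$, its symbol. For example, $\{\{B_1,B_2\},B_3\}$ has
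symbol $\omega_{12}(\omega_{13}+\omega_{23})$.

The next lemma is the description, in large dimension, of operators invariant
under Hamiltonian flows. It goes back to Mathieu \cite{Mat}; see also
\cite{RS}. We include a short proof of the form we need.

\medskip\noindent{\bf Lemma 2.}
{\em Let $\omega_{IJ}=-\omega_{JI}$ and $z_I$ be independent variables. Let
$\omega^{(I)}$ be obtained from $\omega$ by the shift
$\omega_{IJ}\to\omega_{IJ}+z_J$ for all $J\neq I$. The polynomial solutions of
\begin{equation}\label{ham}
 \sum_{I=1}^nz_I\big[H(\omega^{(I)})-H(\omega)\big]=0
\end{equation}
have a basis consisting of $n!$ symbols of Poisson monomials.}

\medskip\noindent{\em Proof.} Let
$\partial_{IJ}=-\partial_{JI}=\partial/\partial\omega_{IJ}$. The part of
(\ref{ham}) cubic in $z$ is $\sum_Iz_I(\sum_Jz_J\partial_{IJ})^2H=0$. For
distinct $I,J,K$ this gives relations of Arnold type \cite{Arn}:
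\begin{equation}
 \partial_{IJ}^2H=0\,,\qquad
 (\partial_{IJ}\partial_{IK}+\partial_{JI}\partial_{JK}
  +\partial_{KI}\partial_{KJ})H=0\,.
\end{equation}
They allow us to remove any product $\partial_{IK}\partial_{JK}$ with $I,J<K$.
Each step lowers the sum of the larger indices, so the process ends. Thus $H$
is determined by those derivatives at the origin in which each $K$ occurs at
most once as the larger index. There are $n!$ of them.

Every Poisson monomial solves (\ref{ham}). Indeed, for $z_I=F^{ab}q_ap_{Ib}$,
in any dimension, the equation says that $\{e^{q\cdot y},\,\cdot\,\}$ acts on it
as a derivation, which follows from the Leibniz and Jacobi identities.

It remains to find $n!$ independent ones. Start from $(n-1)!$ independent
monomials in $B_1,\ldots,B_{n-1}$, with symbols $\tau$. Either multiply by
$B_n$, or replace one $B_I$ by $\{B_I,B_n\}$. The new symbols are $\tau$ and
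$\omega_{In}\tau+\ldots$, where the dots are at least quadratic in the
$\omega_{Jn}$. They are linearly independent. \hfill$\Box$

\subsection{Higher derivative terms}

Let $n$ be the smallest number of legs occurring in $f$, and assume $n\leq8$.
The expansion of $f$ in $\varphi$ starts with a term $P$ of order $n$. It is the
$n$-leg part of $f$, with linearized legs and with coefficients evaluated at
$(T_0,F)$. We will construct a Lorentz scalar in $\cC$ with the same leading
term. By (A) we may subtract it, and this raises $n$.

We identify an expression of order $n$ with its symbol, the multilinear part of
its value on $\varphi=\sum_I\varepsilon_Ie^{p_I\cdot y}$. Neither field
equations nor momentum conservation are imposed.

\medskip\noindent{\em Order $n$.}
Here (\ref{hidden}) reads $\delta_0P=0$. By Lemma 1(a),
$P=\tilde P(\varepsilon,p,\omega)$. By uniqueness, the coefficient of each
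monomial in $\omega$ is Lorentz invariant and gauge invariant. A polynomial
which is linear in a photon polarization $\varepsilon_I$ and vanishes at
$\varepsilon_I=p_I$ is a combination of the components of
$p_I\wedge\varepsilon_I$ with polynomial coefficients. This applies to all
photon legs at once, since the conditions act on different tensor factors.

So $P$ is the leading term of a differential polynomial $\cP(\Sigma)$ of degree
$n$, in which $F$ appears only with both indices contracted with derivatives.
Write
\begin{equation}
 f=\cP(\Sigma)+Q+{\cal O}(\varphi^{n+2})\,,
\end{equation}
where $Q$ is gauge invariant and of order $n+1$ in $\varphi$.

\medskip\noindent{\em Order $n+1$.}
For a vector field $\xi$ define
\begin{equation}
 \Delta_\xi=\frac{d}{d\mu}\,\cP(\Sigma+\mu\,\xi\cdot\partial\Sigma)
 \Big|_{\mu=0}-\xi\cdot\partial\,\cP(\Sigma)\,,
\end{equation}
with $\Sigma$ linearized. On fields annihilated by $v\cdot\partial$, the
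explicit $F$ in $\cP$ does not contribute to $\delta_0$. Hence (\ref{hidden})
gives
\begin{equation}
 \delta_0Q=\Delta_{su}\,.
\end{equation}
A particular solution is provided by $\xi^b=A_aF^{ab}$, the vector field of the
first order Seiberg-Witten map \cite{SW}. Indeed
$\delta_0\xi=s\,u-(u\cdot A)\,v$, and a vector field along $v$ does not
contribute to $\Delta$. Thus $\delta_0(Q-\Delta_{AF})=0$.

Since $n+1\leq9$, Lemma 1(a) applies to $Q-\Delta_{AF}$. Take the additional leg
to be a photon with momentum $q$ and polarization $\varepsilon_0$, and put
$z_I=F^{ab}q_ap_{Ib}$. The symbol has the form
$\varepsilon_{0a}J^a(\varepsilon,p,q,\omega,z)$, with $J^a$ a polynomial.

Now set $\varepsilon_0=q$. Then $Q$ drops out, and so do the terms of
$\Delta_{AF}$ in which this photon sits in $\Sigma$. What remains is
\begin{equation}\label{ward}
 \sum_Iz_I\big[\cP|_{p_I\to p_I+q}-\cP\big]
 =-q_aJ^a(\varepsilon,p,q,\omega,z)\,,
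\end{equation}
where the polarizations of $\Sigma$ are held fixed in the shift. By the
uniqueness in Lemma 1(a), this is an identity in {\em independent} variables
$p,q,\omega,z$. We may therefore put $q=0$ while keeping $z$. The result is
(\ref{ham}) for $H=\tilde P$. By Lemma 2,
\begin{equation}\label{poisson}
 P=\sum_\tau c_\tau(T_0;\varepsilon,p)\,\tau(\omega)\,,
\end{equation}
where $\tau$ runs over a basis of Poisson monomials. The $c_\tau$ are unique.
They are thus Lorentz invariant, gauge invariant and smooth in $T_0$.

\medskip\noindent{\em Covariant completion.}
Equation (\ref{poisson}) writes $P$ as a sum of Poisson monomials in the fields
$\partial^k\Sigma$, $k\geq0$, with coefficients independent of $F$. We must
check that a bare factor always has $k\geq1$.

If the label $I$ is bare in $\tau$, then $\tau$ is independent of $p_I$.
Otherwise $\tau$ vanishes at $p_I=0$. For a tachyon or fermion leg, $P$
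vanishes at $p_I=0$, because each leg carries a derivative. By linear
independence, so does each $c_\tau$ with $I$ bare. For a photon leg, $P$
vanishes to second order at $p_I=0$. So do the terms in which $I$ is
bracketed, since gauge invariance puts one factor $p_I$ in $c_\tau$. Hence each
$c_\tau$ with $I$ bare vanishes to second order, as required.

Thus $\Sigma$ enters (\ref{poisson}) only through $d\Sigma$. By complete
reducibility the coefficients in this expression can be chosen Lorentz
invariant. Now substitute
\begin{equation}\label{subst}
 T_0\to T\,,\qquad
 (dt,d\vartheta_1,d\vartheta_2,d\Phi)\to(dT,\psi,\chi,-\tfrac12\Omega)\,,
\end{equation}
and replace $y$-components by contractions with $e_a$, and the bracket by
$\Theta$. This gives a Lorentz scalar in $\cC$ with leading term $P$. Repeating
the subtraction, we reach $n\geq9$.

For $n=9$, consider the part of $P$ with one derivative on each leg. It is
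annihilated by $\delta_0$ on its own, and Lemma 1(a) still applies. Each label
occurs in at most one factor $\omega$, because gauge invariance uses up one of
the two momenta of a photon leg. This part therefore has the form
(\ref{poisson}), and we subtract it as well. All remaining terms have at least
nine legs and ten derivatives.

To see that ten is sharp, take
\begin{equation}\label{exotic}
 \cL_9\,d^{10}\sigma=\exp(\cF_{ab}\cF^{ab})\,
 (d\bar\theta_1\wedge d\theta_2)^5\,,\qquad\cL_p=0\quad(p\leq8)\,.
\end{equation}
This ten-form is invariant. It is nonzero, since $\theta_1$ and $\theta_2$ have
opposite chirality on the 9-brane. It vanishes on (\ref{rule}), so the family
is admissible. It is not in $\cC$, whose elements of given weight depend
algebraically on $\cF$. This completes the proof of (B).

\subsection{First derivative terms and total derivatives}

For (C), let $f^{(n)}$ be the part of $f$ with the smallest number $n$ of legs,
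now with $n$ arbitrary. Its symbol $P$ is linear in each momentum and obeys
$\delta_0P=0$. Lemma 1(b) gives $P=\tilde P+N$. The polynomial $\tilde P$ lies
in a finite dimensional representation of the permutation and Lorentz groups,
and it is invariant modulo the ideal of determinants. By complete reducibility
we can choose it invariant.

Each term of $\tilde P$ is a product of components $p_{Ia}$ and factors
$\omega_{IJ}$ in which each label occurs once. Since no leg is differentiated
twice, (\ref{subst}) together with $F\to\cF$ returns $f^{(n)}$ exactly. It turns
$\tilde P$ into a term of the first kind in (C), and $N$ into a term of the
second kind. The first is admissible by (A). Any invariant of the second kind
vanishes on (\ref{rule}) and is admissible with $f_p=0$ for $p\leq8$. At most
one of its ten one-forms is $dT$, and the number of fermions is even, so there
are at least ten. We subtract $f^{(n)}$ and continue, which proves (C).

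For (D), we take the $\cL_p$ to be local densities without explicit $\sigma$ or
undifferentiated $X$. As before, $\cL_9$ in the static gauge is smooth in $T$,
analytic in $dV$ and polynomial in everything else. Consider the
Euler-Lagrange expressions $E_p=\delta\cL_p/\delta T$, which are insensitive to
total derivatives.

Gauge and super-Poincar\'e transformations neither involve $T$ nor act on it,
and $T$ is a worldvolume scalar. Hence $E_p$ is a strictly invariant density.
Varying $T$ commutes with the reduction (\ref{rule}), so $E_{p+1}=E_p$ there.
The densities
\begin{equation}
 \cL'_p=T\int_0^1d\mu\;E_p[\mu T]
\end{equation}
inherit these properties, and so come from an admissible family. They differ
from $\cL_p-\cL_p|_{T=0}$ by a total derivative. This proves (D).

\section{The lowest couplings and the Wess-Zumino term}

Without fermions, (C) leaves only $T$ and the vector $D_aT$, because
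$\Theta(dT,dT)=0$. Since $D^aTD_aT=Z$, the general first-derivative Lagrangian
is
\begin{equation}
 \cL_p=-\sqrt{-\det G}\;f(T,Z)\,,
\end{equation}
with the same function for all $p$. The action (\ref{TDBI}) is one member of
this family. The supersymmetric term $g^{ij}\partial_iT\partial_jT$ is not. So,
contrary to a literal reading of a remark in \cite{BRWEP}, not every coupling
of $T$ to $g$ and $\cF$ respects T-duality. The open string metric, which Sen
selected by a worldsheet argument \cite{Sen}, is forced by the symmetries.

Next put $K_{abc}=e_a^{\,i}\Omega_{i\,bc}$ and $K_c=K^a{}_{ac}$. At $\theta=0$,
(\ref{nine}) and the Bianchi identity give $K_{[abc]}=0$. By (B), the bosonic
terms with two derivatives are spanned, over functions of $T$, by
\begin{equation}
 D^aTD_aT\,,\quad D^aD_aT\,,\quad K^aD_aT\,,\quad D^aK_a\,,\quad
 K^aK_a\,,\quad K^{abc}K_{abc}\,.
\end{equation}
This list is exact in the field strength. At four derivatives, consider
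$c(T)\,\Theta^{ij}\Theta^{kl}\partial_i\partial_kT\,\partial_j\partial_lT$. It
fits Sen's ansatz and is T-dual for constant $G$. Its symbol is proportional to
$\omega_{12}^2$, however, so by (\ref{poisson}) it is not the leading term of
any admissible Lagrangian.

We turn to terms whose only legs are two first derivatives of fermions. The
forms $\psi$ and $\chi$ have opposite chirality on the 9-brane, and hence on
every brane. A bilinear in $\psi$ alone, or in $\chi$ alone, has an odd number of
vector indices and cannot be a scalar. Since
${\bf16}\otimes\overline{\bf16}={\bf1}+{\bf45}+{\bf210}$, exactly three
structures remain:
\begin{equation}
 Y_1=\bar\psi^a\chi_a=G^{(ij)}\partial_i\bar\theta_1U\partial_j\theta_2\,,
 \qquad Y_2=\bar\psi_a\Gamma^{ab}\chi_b\,,\qquad
 Y_3=\Theta(\bar\psi,\chi)\,.
\end{equation}
The coupling $G^{ij}\partial_i\bar\theta\partial_j\theta$ of Kluso\v n
\cite{Klu} was rejected in \cite{BRWEP} because it has no IIB version. We see
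that inserting $U$ repairs it.

The Wess-Zumino term \cite{BCR} is also in this list. On the 9-brane the lift
is \cite{CLNY}
\begin{equation}
 \sqrt{\det(1+\cF)}\;U=\sum_k\frac{(-1)^k}{2^kk!}\,
 \Gamma^{a_1\ldots a_{2k}}\cF_{a_1a_2}\cdots\cF_{a_{2k-1}a_{2k}}\,.
\end{equation}
Vary this along $\delta\cF=\alpha\wedge\beta$. By (\ref{nine}), the logarithm
of the square root changes by $\Theta(\alpha,\beta)$, while
$\delta U\,U^{-1}=\frac14(\delta O\,O^{-1})_{ab}\Gamma^{ab}
=-\alpha_a\beta_b\Gamma^{ab}$. It follows that
\begin{equation}
 \sqrt{\det(1+\cF)}\,(Y_2-Y_3)=\sum_k\frac{(-1)^k}{2^kk!}\,
 \nabla_b\bar\theta_1\Gamma^{bca_1\ldots a_{2k}}\nabla_c\theta_2\;
 \cF_{a_1a_2}\cdots\cF_{a_{2k-1}a_{2k}}\,.
\end{equation}
After dualizing the $\Gamma$-matrices, the $k$-th term is proportional to the
flat superspace Ramond-Ramond field strength of rank $10-2k$ multiplied by
$\cF^k$. The relative coefficients of such a sum are fixed by T-duality
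\cite{BRWEP}. So $f=T\,(Y_2-Y_3)$ is the Wess-Zumino term, up to normalization
and a partial integration. It needs no separate treatment, and it shows that
the operation $\Theta$ cannot be left out of (\ref{ops}).

\section{Discussion}

The classification lets us test all actions that meet the criteria of
\cite{BRWEP} at once. Take any such action, allowing total derivatives as in
(D), with $T_0=0$ an extremum of the potential. Then $E_9/\sqrt{-\det G}$ is
admissible, and by (B) it agrees with an element of $\cC$ through eight legs.
The tachyon-tachyon-photon vertex is the term of $E_9$ bilinear in $t$ and $A$.

At $\theta=0$, and to first order in $A$, we have $\Omega=-2d\Phi$ and
\begin{equation}\label{first}
 D_a=\partial_a-[\Phi(1-F)]_a{}^b\,\partial_b\,,\qquad
 \sqrt{-\det G}=\sqrt{\det(1+F)}\,\big(1-\tfrac12{\rm tr}\,\Phi F\big)\,.
\end{equation}
A bilinear term contains at most one correction from (\ref{first}) or one
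$\Theta$, and never both. Apart from an overall factor, the vertex is
therefore {\em at most linear in $F$} at fixed momenta $p_a$. This bound does
not depend on the derivative order, so it survives any convergent sum over
orders. The term of $E_9$ linear in $t$ depends on $F$ only through the overall
factor, and there is no term linear in $A$.

In string theory a constant field multiplies each ordered disk amplitude by a
Moyal phase \cite{SW}. The open string metric is $\eta_{ab}$ in the coordinates
$y$, and for two tachyons and a photon one has \cite{Gar}
\begin{equation}\label{disk}
 {\cal M}\propto\varepsilon\cdot(p_1-p_2)\,
 \sin\big(\pi\alpha'F^{ab}p_{1a}p_{2b}\big)\,.
\end{equation}
Fix the null photon momentum $q$, and regard the amplitudes as functions of
$p_1$ on the mass shell $p_1^2=1/2\alpha'$, $p_1\cdot q=0$. As $F$ and
$\varepsilon$ vary, the field theory amplitudes span a finite dimensional space
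of functions, however the states are normalized. The amplitudes (\ref{disk})
span an infinite dimensional one, since the functions $\sin(\kappa z)$ with
different $\kappa>0$ are linearly independent on any interval.

Hence no admissible derivative corrections can make (\ref{TDBI}), or any other
action of this class, reproduce (\ref{disk}). An action that does so must
modify the rule (\ref{rule}) or the symmetry transformations. A conflict of
this kind was observed for the bosonic string at order $\alpha'$ in
\cite{Gar15,KG}. For the non-BPS brane the argument above covers all orders in
derivatives together.

Several questions remain. The functions of $T$ that multiply the couplings are
not determined by the symmetries, so the square root in (\ref{TDBI}) needs
dynamical input. Terms independent of $T$ are classified here only when they
are strictly invariant. We have not classified the higher derivative terms with
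nine or more legs and ten or more derivatives, where identities special to ten
dimensions enter, as (\ref{exotic}) shows. Curved backgrounds and coincident
branes are also outside our analysis.

\end{document}
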